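# The Lefever–Lejeune nonlinear lattice: sharp extinction thresholds, stable waves and extensive chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the nonnegative solutions of the Lefever–Lejeune lattice for dryland vegetation. Karachalios, Kyriazopoulos and Vetas gave sufficient conditions for extinction and boundedness, observed convergence to equilibrium in all their simulations, and left open whether the system has a gradient structure. We find the exact cooperation threshold for extinction and an extinction criterion that is uniform in the lattice spacing. We then answer the open question negatively for every spacing, by constructing asymptotically stable rotating waves. For every sufficiently large spacing we prove that localized vegetation patches can oscillate chaotically, and that the topological entropy and the dimension of the global attractor can grow linearly with the number of sites. The waves and the chaos each occur on open sets of parameters.

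**Keywords:** Lefever–Lejeune, lattice dynamics, extinction thresholds, rotating waves, topological entropy, dryland vegetation

## I. Introduction

Many dissipative lattices, including the discrete Allen–Cahn, Cahn–Hilliard and Swift–Hohenberg equations, decrease an energy. Their equilibria may be very complicated in space, but they cannot sustain oscillations in time. Models of vegetation in drylands produce similar stationary patterns, and it is natural to ask whether their dynamics is equally simple.

We consider the discrete Lefever–Lejeune equation

$$
\dot U_n+\frac{\gamma_1}{h^4}U_n\Delta^2U_n+\frac{\gamma_2}{h^2}U_n\Delta U_n-\frac{\gamma_3}{h^2}\Delta U_n=f(U_n),\qquad f(U)=\alpha U+\beta U^2-U^3. \tag{1}
$$

Here $\Delta U_n=U_{n+1}-2U_n+U_{n-1}$, $h>0$ is the spacing, $\gamma_i>0$ and $\alpha,\beta\in\mathbb R$. The unknown $U_n$ is a vegetation density. The parameter $\alpha$ measures productivity, $\beta$ local cooperation, $\gamma_1,\gamma_2$ competition, and $\gamma_3$ facilitation. The formal limit as $h\to0$ is the equation of Lefever and Lejeune [2],

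$$
U_t+\gamma_1UU_{xxxx}+\gamma_2UU_{xx}-\gamma_3U_{xx}=f(U). \tag{2}
$$

The lattice was introduced by Karachalios, Kyriazopoulos and Vetas [1]. They obtained extinction when $\alpha<0$ and either $\alpha$ or $\beta$ is sufficiently negative, with thresholds that diverge as $h\to0$. They also obtained a global attractor for finite lattices and analysed the stability of uniform states. All their simulations converged to equilibria, and they left open both the existence of a gradient structure and a proof of convergence. Drifting and oscillating patterns have been studied, by asymptotic and numerical methods, in related nonvariational Swift–Hohenberg equations [3, 4]. We know of no earlier proof of recurrent nonstationary dynamics for (1).

The paper is organized as follows. Section II fixes the setting. In Section III we introduce a constant $\sigma\le\gamma_2^2/(4\gamma_1)$ and prove extinction whenever $\alpha<-\frac14(\beta+\sigma)_+^2$. The value $\beta=-\sigma$ is the exact cooperation threshold for every $h$. The threshold for $\alpha$ is the best one independent of $\gamma_3$ when $\gamma_2h^2\ge4\gamma_1$.

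In Section IV we show that, for all $\gamma_1,\gamma_2,h$, every sufficiently long ring carries a stable positive rotating wave for an open set of $(\alpha,\beta,\gamma_3)$. We use the $1{:}2$ resonance, whose normal form and travelling waves are due to [5–7]. Our task is to verify the required signs for (1) and to control the loss of continuous translation symmetry.

Section V contains the main result: for all large $h$, the entropy of the attractor can be proportional to the number of sites. We work near the anticontinuum limit [8] and reduce a three-site patch to the Michelson system. The scaling in that step is the one used for nilpotent singularities in [9, 10]. Building space-time chaos from weakly interacting localized structures is an idea developed for other equations in [11, 12]. We use one published computer-assisted theorem, due to Wilczak [13].

## II. Functional set-up and positivity

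*a. Boundary conditions and phase spaces.* We consider three settings:

- the infinite lattice, with data in $\ell^p(\mathbb Z)$, $1\le p\le\infty$;
- the ring, $U_{n+N}=U_n$;
- the Dirichlet lattice of the first kind of [1], where (1) holds for $1\le n\le N-1$ and $U_n=0$ otherwise.

In each case $U$ is a bounded sequence on $\mathbb Z$. Put

$$
a=\frac{\gamma_1}{h^4},\qquad b=\frac{\gamma_2}{h^2},\qquad d=\frac{\gamma_3}{h^2},\qquad (S_lU)_n=U_{n+l}+U_{n-l},
$$

$$
\mathcal L=a\Delta^2+b\Delta=(6a-2b)I+(b-4a)S_1+aS_2 .
$$

Then (1) reads

$$
\dot U_n=U_n\big[\alpha+\beta U_n-U_n^2-(\mathcal LU)_n\big]+d\,\Delta U_n. \tag{3}
$$

*b. Positivity.* The right side of (3) is locally Lipschitz, so solutions exist locally and continue while they are bounded [1, Theorem II.1]. Each solution also solves a linear system with bounded diagonal coefficients and off-diagonal part $dS_1$. Adding a constant to the diagonal and iterating the integral equation shows that nonnegative data remain nonnegative.

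We consider only nonnegative solutions. These are the meaningful ones for a density, and the restriction is needed for extinction. Indeed, if $\alpha<0$ and $\beta<-2\sqrt{-\alpha}$, the ring has negative uniform equilibria.

## III. Global existence regimes: extinction thresholds and uniform bounds

Define

$$
\sigma=\sup\{-\langle V,\mathcal LV\rangle:\ V\in\ell^2(\mathbb Z),\ V\ge0,\ \|V\|_2=1\},\qquad \alpha_*=-\tfrac14(\beta+\sigma)_+^2 .
$$

The symbol of $-\mathcal L$ is $b\mu-a\mu^2$, with $\mu\in[0,4]$. Hence $\sigma\le b^2/(4a)=\gamma_2^2/(4\gamma_1)$ for every $h$. If $b\ge4a$, the off-diagonal entries of $\mathcal L$ are nonnegative, and $\sigma=2b-6a$.

**Theorem III.1.**

1. *Bounded nonnegative data give global solutions, and $\limsup_{t\to\infty}\|U(t)\|_\infty\le R$, where $R$ is independent of the data, of $N$ and of the boundary conditions.*
2. *If $0<\omega<\alpha_*-\alpha$, then $\|U(t)\|_p\le C_\omega e^{-\omega t}\|U^0\|_p$ for $1\le p\le\infty$ (take $p=\infty$ on the ring).*
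3. *Extinction holds for all $\alpha<0$, all $\gamma_3>0$ and all finite lattices if and only if $\beta\le-\sigma$.*
4. *If $\gamma_2h^2\ge4\gamma_1$ and $\alpha_*<\alpha<0$, then on each ring with $N\ge5$ extinction fails for all small $\gamma_3>0$.*

*Proof.* Fix $j\in\mathbb Z$ and $0<\eta\le1$. Put $\rho_n=e^{-\eta|n-j|}$, $M=\sum\rho_nU_n$, $Q=\sum\rho_nU_n^2$ and $V_n=\sqrt{\rho_n}\,U_n$. By the symmetry of $\mathcal L$,

$$
\sum_n\rho_nU_n(\mathcal LU)_n=\sum_{n,m}\mathcal L_{nm}\frac{\rho_n+\rho_m}{2\sqrt{\rho_n\rho_m}}V_nV_m\ge-(\sigma+C\eta)Q,
$$

because the fraction lies in $[1,\cosh\eta]$ for $|n-m|\le2$. Also $\sum\rho\,\Delta U=\sum U\Delta\rho\le C\eta M$. In the Dirichlet case the omitted exterior terms of this sum are nonnegative.

The Cauchy–Schwarz inequality gives $\sum\rho U^3\ge Q^2/M$. It also gives $s:=Q/M\ge M/\sum\rho$. Therefore

$$
\dot M\le M\big[\alpha+C\eta+(\beta+\sigma+C\eta)s-s^2\big]. \tag{4}
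$$

For $\eta=1$, this gives $\dot M\le-M$ whenever $M$ exceeds a fixed number $R$. Since $U_j\le M$, part 1 follows.

For small $\eta$, the bracket in (4) is at most $-\omega$. Thus $U_j(t)\le e^{-\omega t}\sum_ne^{-\eta|n-j|}U_n^0$, and Young's convolution inequality gives part 2. Part 2 contains the "if" statement of part 3.

Suppose now that $\beta+\sigma>0$. On a sufficiently long ring there is $V\ge0$ with $\langle V,(\beta-\mathcal L)V\rangle>0$. Equation (3) has the form

$$
\dot U_n=-U_n\partial_nE+d\,\Delta U_n,\qquad E=-\alpha\sum U_n-\tfrac12\langle U,(\beta-\mathcal L)U\rangle+\tfrac13\sum U_n^3 . \tag{5}
$$

Choose first $\vartheta>0$ and then $\alpha<0$ so close to zero that $E(\vartheta V)<0$. By Sard's theorem, some $E_0\in(E(\vartheta V),0)$ is a regular value of $E$ on every face of the nonnegative cone. The set $\{U\ge0:E=E_0\}$ is compact, and $\sum U_n(\partial_nE)^2>0$ on it. For small $d$ we therefore have $\dot E<0$ there. The set $\{U\ge0:E\le E_0\}$ is then nonempty, compact and positively invariant, and it does not contain $0$. This proves part 3.

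For part 4, let $u_+$ be the larger root of $\alpha+(\beta+\sigma)u-u^2$. When $d=0$, the state equal to $u_+$ at site $0$ and zero elsewhere is an equilibrium. Its Jacobian is triangular, with diagonal entries

$$
u_+(\beta+\sigma-2u_+)<0,\qquad \alpha-\mathcal L_{n0}u_+<0\quad(n\ne0).
$$

For small $d>0$ it continues to a nonzero sink, which attracts the original nonnegative state. $\square$

**Remark III.1.** For nonnegative data, Theorem III.1 sharpens Propositions III.1 and III.2 of [1]. For the values $\gamma_1=1/8$, $\gamma_2=1/2$ used there, $\sigma\le1/2$ for all $h$, and $\sigma=h^{-2}-\frac34h^{-4}$ for $h\ge1$.

By part 1, each finite lattice has a global attractor $\mathcal A_N$ in the nonnegative cone. It lies in $\{\|U\|_\infty\le R\}$ and contains every bounded nonnegative solution defined for all $t\in\mathbb R$.

## IV. Stable rotating waves at every lattice spacing

When $d=0$, the function $E$ in (5) is a Lyapunov function, as for symmetric Lotka–Volterra systems. For $d>0$ no such function exists in general.

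**Theorem IV.1.** *Let $\gamma_1,\gamma_2,h>0$, $N\ge9$ and $Nh>2\pi\sqrt{5\gamma_1/\gamma_2}$. For a nonempty open set of $(\alpha,\beta,\gamma_3)$ with $\gamma_3>0$, the ring has a nonconstant, positive, orbitally asymptotically stable $T$-periodic solution satisfying $U_{n+1}(t)=U_n(t+T/N)$.*

*On every circle of length greater than $2\pi\sqrt{5\gamma_1/\gamma_2}$, equation (2) has, for suitable $(\alpha,\beta,\gamma_3)$, a nonconstant positive travelling wave with nonzero speed.*

*Proof.* *Step 1: the resonance.* Put $k=2\pi/N$ and $\mu_j=4\sin^2(jk/2)$. Since $\mu_1+\mu_2\le5k^2$, the hypothesis gives

$$
D:=b-a(\mu_1+\mu_2)>0.
$$

Let $u>0$ and $\alpha=u^2-\beta u$, so that $f(u)=0$. The perturbation $V=U-u$ solves

$$
\dot V=\big(f'(u)-u\mathcal L+d\Delta\big)V+V\,\Theta V-V^3,\qquad \Theta=\beta-3u-\mathcal L .
$$

On the mode $e^{ijkn}$, the linear part and $\Theta$ have the eigenvalues

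$$
\lambda_j=u(\beta-2u-a\mu_j^2+b\mu_j)-d\mu_j,\qquad \theta_j=\frac{\lambda_j+d\mu_j}{u}-u .
$$

Take $d=uD$ and $\beta=2u-a\mu_1\mu_2$. Then

$$
\lambda_j=-au(\mu_j-\mu_1)(\mu_j-\mu_2),\qquad \theta_j=D\mu_j-u+\lambda_j/u. \tag{6}
$$

The modes $\pm1,\pm2$ are neutral and all others are stable. For fixed $u$, the map $(\beta,d)\mapsto(\lambda_1,\lambda_2)$ is affine and invertible, so we may use $\lambda_1,\lambda_2$ as parameters. Put

$$
A=\theta_1+\theta_2,\qquad B=-\theta_1,\qquad u_*=\tfrac12D(\mu_1+\mu_2).
$$

For $u$ slightly below $u_*$, both $A$ and $B$ are positive, and $A\to0$ as $u\to u_*$.

*Step 2: the reduced equation.* Let $z_1,z_2$ be the amplitudes of the modes $1,2$. Since $N\ge9$, no terms of degree at most three enter their equations through aliasing. On an equivariant centre manifold,

$$
\begin{aligned}
\dot z_1&=z_1(\lambda_1+e_{11}|z_1|^2+e_{12}|z_2|^2)+A\bar z_1z_2+O(|z|^4),\\
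\dot z_2&=z_2(\lambda_2+e_{21}|z_1|^2+e_{22}|z_2|^2)-Bz_1^2+O(|z|^4),
\end{aligned} \tag{7}
$$

with real coefficients depending smoothly on the parameters. At $\lambda_1=\lambda_2=0$, the slaved modes are, to second order,

$$
v_0=\frac{2\theta_1|z_1|^2+2\theta_2|z_2|^2}{|\lambda_0|},\qquad v_3=\frac{Az_1z_2}{|\lambda_3|},\qquad v_4=\frac{\theta_2z_2^2}{|\lambda_4|}.
$$

The cubic terms of the two equations are, respectively,

$$
(\theta_0+\theta_1)v_0z_1+(\theta_2+\theta_3)v_3\bar z_2-(3|z_1|^2+6|z_2|^2)z_1,
$$

$$
(\theta_0+\theta_2)v_0z_2+(\theta_1+\theta_3)v_3\bar z_1+(\theta_2+\theta_4)v_4\bar z_2-(6|z_1|^2+3|z_2|^2)z_2 .
$$

At $u=u_*$ we have $A=0$ and $\theta_2=-\theta_1>0$. Hence

$$
2e_{12}+e_{22}=-15+\theta_2\left[\frac{6\theta_0-2\theta_2}{|\lambda_0|}+\frac{\theta_2+\theta_4}{|\lambda_4|}\right].
$$

By (6), $\theta_0<-D\mu_2/2$ and $\theta_2+\theta_4<D(\mu_4-\mu_1)$. The bracket is therefore less than

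$$
\frac{D}{au}\left[-\frac3{\mu_1}+\frac1{\mu_4-\mu_2}\right].
$$

This is negative, because $\mu_4-\mu_2=4\sin k\sin3k\ge\mu_1$ for $N\ge9$. We may thus fix $u<u_*$ so that $A,B>0$ and

$$
\Gamma:=\frac{2A}{B}(2e_{11}+e_{21})+2e_{12}+e_{22}<0 .
$$

*Step 3: the wave.* Take $\lambda_1=\epsilon>0$ and $\lambda_2=-2\epsilon+\nu\epsilon^2$, where $\nu=-\Gamma(A^{-2}+1)$. Write

$$
z_1=\epsilon\sqrt\rho\,e^{i\phi},\qquad z_2=\epsilon(X+iY)e^{2i\phi},\qquad I=\rho Y,
$$

and use the time $\epsilon t$. Equation (7) becomes

$$
\begin{aligned}
\rho'&=2\rho(1+AX)+O(\epsilon),\qquad X'=-2X-B\rho+2AY^2+O(\epsilon),\qquad \phi'=AY+O(\epsilon),\\
I'&=\epsilon I\big[\nu+(2e_{11}+e_{21})\rho+(2e_{12}+e_{22})(X^2+Y^2)\big]+O(\epsilon^2).
\end{aligned}
$$

The $O(\epsilon)$ changes in $A$ and $B$ do not affect the last equation, since the quadratic terms preserve $I$ for all real $A,B$. The remainders are $k$-periodic in $\phi$.

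For $\epsilon=0$ and fixed $I>0$, the equations for $P=(\rho,X)$ have an equilibrium $P(I)$ given by

$$
X=-1/A,\qquad B\rho=2A(X^2+Y^2).
$$

Its Jacobian has trace $-2$ and determinant $2A\rho(B+4AY^2/\rho)>0$, so it is a sink. Along this curve of equilibria, $dI/dY>0$, and the bracket in the equation for $I$ equals $\Gamma(Y^2-1)$.

Near $Y=1$ the phase $\phi$ is increasing. The map from $\phi=0$ to $\phi=k$ has the form

$$
(I,P)\mapsto\big(I+\epsilon G(I,P,\epsilon),\ H(I,P,\epsilon)\big),\qquad G(I,P(I),0)=\frac{kI\,\Gamma(Y^2-1)}{AY}.
$$

The last function has a simple zero at $Y=1$, with derivative $G'<0$ in $I$. The implicit function theorem, applied to $G=0$ and $H=P$, gives a fixed point for small $\epsilon$. Two of its multipliers are close to those of the sink. The third is $1+\epsilon G'+o(\epsilon)$. All three lie inside the unit circle.

The centre manifold is attracting, so we obtain a hyperbolic stable periodic orbit of the ring. It is positive because $V=O(\epsilon)$. It has the stated symmetry because the lattice shift acts as $\phi\mapsto\phi+k$. The hyperbolic fixed point persists on an open set of parameters.

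*Step 4: the continuous equation.* On a circle of length $\ell$, replace $(a,b,d)$ by $(\gamma_1,\gamma_2,\gamma_3)$ and $\mu_j$ by $(2\pi j/\ell)^2$. The linear part is self-adjoint in $L^2$, with domain $H^4$ and compact resolvent. The nonlinearity is smooth from $H^4$ to $L^2$. The centre manifold theorem in Hilbert spaces, with parameters and symmetry [14, Chapter 2], therefore applies.

Steps 1–3 are unchanged, with $\mu_4-\mu_2=12\mu_1$ and with any fixed phase increment. The remainders are now independent of $\phi$. By local uniqueness the fixed point is an equilibrium of the $(I,P)$ equations, at which $\phi'\ne0$. This is the travelling wave. $\square$

For these parameters, no function decreases strictly along all nonstationary positive solutions, and an open set of positive data fails to converge.

## V. Localized and extensive chaos

We write $h_{\rm top}$ for the topological entropy of the time-one map, and $\dim_B$ for the upper box dimension.

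**Theorem V.1.** *There is an absolute constant $H>4$ with the following property. If $\gamma_2h^2\ge H\gamma_1$, the region $\{\beta>0,\ \alpha<-\beta^2/4,\ \gamma_3>0\}$ contains nonempty open sets $\mathcal P_1,\mathcal P_2$, independent of $N$, such that:*

1. *For parameters in $\mathcal P_1$ there are $c,C>0$ such that, for periodic or Dirichlet conditions and every $N\ge8$,*
$$
cN\le h_{\rm top}(\mathcal A_N)\le CN,\qquad cN\le\dim_B\mathcal A_N\le N .
$$
2. *For parameters in $\mathcal P_1$ and every integer $M\ge1$, the infinite lattice has a compact invariant set in $\ell^2$ with entropy at least $cM$. It consists of nonnegative, exponentially localized solutions.*
3. *For parameters in $\mathcal P_2$, in $\ell^2$ and on each finite lattice with $N\ge8$, there is a nonempty relatively open set of nonnegative data whose solutions do not converge as $t\to\infty$.*

In this region the only uniform equilibrium is bare soil, and it is linearly stable. The mechanism comes from the coefficient $d-(b-4a)U_n$ of the nearest neighbours in (3). We arrange that it has opposite signs at the edge and at the centre of a patch, while all three sites of the patch are close to a fold.

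### A. Reduction to weakly coupled patches

Call a nonempty set $J$ of sites *admissible* if the blocks $\{j-3,\dots,j+3\}$, $j\in J$, are disjoint and consist of sites where (1) holds. The sites $j-1,j,j+1$ form a *patch*. All other sites are *bare*.

For $0<\kappa<1/4$, put $p=\frac14+\kappa$ and $q=\frac14-\kappa$. Let $z'=g(z)$, with $z=(x_+,x_-,y)$, denote the system

$$
x_\pm'=\mu_e-x_\pm^2-py-\kappa x_\mp,\qquad y'=\mu_c-y^2+q(x_++x_-). \tag{8}
$$

**Lemma V.1.** *Fix $\kappa,\mu_e,\mu_c$ and a ball $\mathcal B\subset\mathbb R^3$. Suppose that*

$$
\epsilon=\frac{\gamma_1}{\kappa(\gamma_2h^2-4\gamma_1)}
$$

*is positive and small. There is a nonempty open set of $(\alpha,\beta,\gamma_3)$ in the region of Theorem V.1 for which the following holds. For every admissible $J$, affine changes of the individual $U_n$ and a constant rescaling of time turn (3) into*

$$
z_j'=g(z_j)+F_j\quad(j\in J),\qquad \epsilon^2w_n'=-w_n+R_n\quad(n\text{ bare}). \tag{9}
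$$

*Each $F_j$ and $R_n$ is a polynomial in finitely many variables. If all $z_j\in\mathcal B$ and $\|w\|_\infty\le1$, then*

$$
|F_j|\le C_1(\epsilon+\|w\|_\infty),\qquad |R_n|\le C_1\epsilon ,
$$

*where $C_1$ is independent of $\epsilon$, $J$ and $N$.*

*Proof.* Put $K=(b-4a)/\epsilon$, so that $a=K\kappa\epsilon^2$. Choose

$$
\beta=2K+6a-2b,\qquad d=K^2\epsilon(1+\epsilon\delta),\qquad \alpha=2d-K^2(1-\epsilon^2m).
$$

With $U_n(t)=Ku_n(K^2t)$, equation (3) becomes

$$
\dot u_n=u_n\big[\epsilon^2m-(u_n-1)^2\big]+\epsilon(1+\epsilon\delta-u_n)(S_1u)_n-\kappa\epsilon^2u_n(S_2u)_n . \tag{10}
$$

Take $m=2p+\epsilon m_1+\epsilon^2m_2$ and $\delta=-\frac12-p+\epsilon\delta_1+\epsilon^2\delta_2$. In each block set

$$
\begin{aligned}
u_j&=1-\epsilon+\epsilon^2y, & u_{j\pm1}&=1-\tfrac\epsilon2+\epsilon^2x_\pm,\\
u_{j\pm2}&=\epsilon+\epsilon^2(w_{j\pm2}-p), & u_{j\pm3}&=\epsilon^2(1+w_{j\pm3}).
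\end{aligned} \tag{11}
$$

Outside the blocks set $u_n=\epsilon^2w_n$. The substitution is carried out in Appendix A. It shows that $m_1,\delta_1,m_2,\delta_2$ can be chosen so that, after constant shifts of $x_\pm$ and $y$, equation (10) takes the form (9) in the time $\tau=\epsilon^2K^2t$.

These parameters satisfy

$$
\beta=2K(1+O(\epsilon)),\qquad \alpha+\beta^2/4=K^2\big(-2\kappa\epsilon^2+O(\epsilon^3)\big),
$$

so they lie in the stated region. Finally, fix $\epsilon$ and $K$. A sufficiently small change of $(\alpha,\beta,\gamma_3)$ changes $F_j$ and $R_n$ by at most $\epsilon$ on the set considered, uniformly in $J$ and $N$. This gives an open set of parameters. $\square$

### B. The dynamics of one patch

By a *horseshoe* we mean a compact hyperbolic invariant set $\Lambda$ without equilibria, with a cross-section $\Lambda_0\sqcup\Lambda_1$ whose itineraries conjugate the return map to the full two-shift. Horseshoes persist under $C^1$-small perturbations [15, Section 18.2]. We use two published results.

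- **Wilczak [13].** For some $c>0$, the Michelson system $X'''+X'+X^2/2=c^2$ has an orbit homoclinic to an equilibrium $X=\pm\sqrt2\,c$.
- **Shilnikov [16].** Suppose that a smooth flow in $\mathbb R^3$ has an orbit homoclinic to an equilibrium with eigenvalues $\lambda$ and $-\varrho\pm i\omega$, where $\omega\ne0$ and $0<\varrho/\lambda<1$. Then the flow has a horseshoe.

The characteristic polynomial at $X=\pm\sqrt2\,c$ is $\lambda^3+\lambda\pm\sqrt2\,c$. It has one nonzero real root, and its roots sum to zero. Thus $\varrho/\lambda=1/2$, and the Michelson system has a horseshoe for some $c$.

**Lemma V.2.** *For some $(\kappa,\mu_e,\mu_c)$ with $0<\kappa<1/4$, system (8) has a horseshoe. For some such triple it has a hyperbolic stable periodic orbit.*

*Proof.* In the half-space $x_+>x_-$, put

$$
s=\tfrac12(x_++x_--\kappa),\qquad W=\tfrac14(x_+-x_-)^2,\qquad W_0=\mu_e-\tfrac34\kappa^2,\qquad \mu=\mu_c+q\kappa .
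$$

Then $W'=-4sW$. With $r=W-W_0+py$, system (8) becomes

$$
\begin{aligned}
y'&=2qs+\mu-y^2,\\
s'&=-r-2\kappa s-s^2,\\
r'&=p(\mu-y^2)+s(2pq-4W_0+4py-4r).
\end{aligned}
$$

Given $\nu,c>0$ and a small $\eta>0$, choose

$$
\kappa=\frac{\eta\nu}{2},\qquad 4W_0=2pq-\eta^2,\qquad \mu=\frac{\eta^6c^2}{8p^2q^2},
$$

and set

$$
y=-\frac{\eta^3X}{4pq},\qquad s=-\frac{\eta^4Y}{8pq^2},\qquad r=\frac{\eta^5Z}{8pq^2}.
$$

As $\eta\to0$ we have $W\to1/32$, so these are valid coordinates on any bounded set of $(X,Y,Z)$. In the time $\eta\tau$ the equations are

$$
X'=Y+O(\eta^2),\qquad Y'=Z-\nu Y+O(\eta^3),\qquad Z'=c^2-Y-\tfrac12X^2+O(\eta),
$$

with errors measured in $C^1$ on bounded sets. The limit is

$$
X'''+\nu X''+X'+\tfrac12X^2=c^2. \tag{12}
$$

Take Wilczak's value of $c$, then $\nu>0$ small, and then $\eta$ small. Persistence gives a horseshoe for (8).

For the second assertion take $c=\nu$ and $X=\nu\chi$. Equation (12) becomes

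$$
\chi'''+\chi'=\nu\big(1-\tfrac12\chi^2-\chi''\big).
$$

Write $\chi=B+A\cos\psi$, $\chi'=-A\sin\psi$ and $\chi''=-A\cos\psi$. Then $\psi'=1+O(\nu)$, and the averaged equations are

$$
B'=\nu\big(1-\tfrac12B^2-\tfrac14A^2\big),\qquad A'=\tfrac12\nu A(B-1).
$$

At their equilibrium $(B,A)=(1,\sqrt2)$, the Jacobian has trace $-\nu$ and determinant $\nu^2/2$. By the averaging theorem, (12) has a hyperbolic stable periodic orbit for small $\nu$. This orbit persists for small $\eta$. $\square$

### C. Independent itineraries and the proof of Theorem V.1

Fix a horseshoe $\Lambda$ of (8), and a ball $\mathcal B$ containing its unit neighbourhood. Each patch has a neutral phase direction, so a product of horseshoes is not hyperbolic. We therefore give each patch its own clock.

**Lemma V.3.** *There is $C_2$ such that the following holds for small $\epsilon$, uniformly in $J$ and $N$. For every family $(\xi_j)_{j\in J}$ of orbits in $\Lambda$, system (9) has a solution on $\mathbb R$ with*

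$$
|w_n|\le C_1\epsilon,\qquad |z_j(\tau_j(s))-\xi_j(s)|\le C_2\epsilon,\qquad \tau_j(0)=0,\qquad \tfrac12\le\tau_j'\le2 .
$$

*The corresponding solution of (10) satisfies $0\le u_n\le2(8\epsilon)^{D_n}$, where $D_n$ is the distance from $n$ to the patches.*

*Proof.* Let $E^s\oplus\mathbb Rg\oplus E^u$ be the hyperbolic splitting over $\Lambda$. Let $\pi$ be the functional that vanishes on $E^s\oplus E^u$ and satisfies $\pi g=1$.

Let $\mathcal X$ be the set of families of functions $(\psi_j,\tau_j,w_n)$ on $\mathbb R$ such that:

- $\psi_j(s)\in E^s\oplus E^u$ at $\xi_j(s)$, with $|\psi_j|\le C_2\epsilon$ and Lipschitz constant at most $1$;
- $\tau_j(0)=0$, and the difference quotients of $\tau_j$ lie in $[\frac12,2]$;
- $|w_n|\le C_1\epsilon$, with Lipschitz constant at most $2C_1/\epsilon$.

This set is convex. It is compact in the product of the topologies of locally uniform convergence.

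Given an element of $\mathcal X$, put $z_j=(\xi_j+\psi_j)\circ\tau_j^{-1}$, and evaluate $F_j$ and $R_n$ along $(z,w)$. As functions of $s$, define

$$
H_j=g(\xi_j+\psi_j)+F_j\circ\tau_j,\qquad G_j=g(\xi_j)+Dg(\xi_j)\psi_j,
$$

$$
T_j=\frac{\pi G_j}{\pi H_j},\qquad \Phi_j=T_jH_j-G_j .
$$

Then $\Phi_j\in E^s\oplus E^u$. We have $\pi G_j=1+O(C_2\epsilon)$, and $H_j-G_j$ is the sum of $F_j\circ\tau_j$ and a quadratic Taylor remainder. Hence, for small $\epsilon$,

$$
|T_j-1|+|\Phi_j|\le C(\epsilon+C_2^2\epsilon^2),
$$

with $C$ independent of $C_2$.

Let $\tilde\psi_j$ be the bounded solution in $E^s\oplus E^u$ of $\tilde\psi_j'=Dg(\xi_j)\tilde\psi_j+\Phi_j$. It is given by the Green function of the hyperbolic splitting, which decays exponentially, uniformly over $\Lambda$. In particular $\sup|\tilde\psi_j|+\sup|\tilde\psi_j'|\le C\sup|\Phi_j|$. Put also

$$
\tilde\tau_j(s)=\int_0^sT_j,\qquad \tilde w_n(\tau)=\epsilon^{-2}\int_{-\infty}^{\tau}e^{-(\tau-\tau')/\epsilon^2}R_n(\tau')\,d\tau' .
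$$

Choose $C_2$ large and then $\epsilon$ small. The map $(\psi,\tau,w)\mapsto(\tilde\psi,\tilde\tau,\tilde w)$ then sends $\mathcal X$ into itself. It is continuous, because each component depends on finitely many components and the integral kernels decay exponentially.

The Schauder–Tychonoff theorem gives a fixed point. At that point $(\xi_j+\psi_j)'=T_jH_j$ and $\tau_j'=T_j$. Thus $dz_j/d\tau=H_j$, and (9) holds.

At a bare site, (10) has the form

$$
\dot u_n=-k_n(t)u_n+l_n(t)(S_1u)_n,\qquad k_n\ge\tfrac12,\quad 0<l_n\le2\epsilon .
$$

Integrate this from $-\infty$, regarding the patch values, which lie in $(0,2)$, as data. The resulting integral operator preserves positivity, couples only nearest neighbours, and has norm at most $8\epsilon$. Its Neumann series gives $u_n\ge0$. Iterating the norm bound away from the patches gives the stated decay. $\square$

*Proof of Theorem V.1.* Fix the two parameter triples of Lemma V.2. They are absolute constants, so $\epsilon$ is small for both as soon as $\gamma_2h^2/\gamma_1$ exceeds an absolute constant $H$. Let $\mathcal P_1$ and $\mathcal P_2$ be the corresponding open sets of Lemma V.1.

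*Separation of itineraries.* Let the return times of $\Lambda$ lie in $[T_-,T_+]$. Choose $\rho>0$ so that every point of $\Lambda$ within distance $\rho$ of $\Lambda_i$ reaches $\Lambda_i$ in a time of modulus less than $T_-/10$.

Consider two orbits starting on the section, each run with a clock as in Lemma V.3. Suppose that they remain within distance $\rho$ for $0\le\tau\le2kT_+$. Every passage of one through $\Lambda_i$ in this interval is then matched by a passage of the other through $\Lambda_i$, less than $T_-/5$ earlier or later. Successive passages of either orbit are at least $T_-/2$ apart. The matching is therefore one-to-one and preserves order, so the first $k$ symbols agree.

Now take $2C_2\epsilon<\rho/2$, and prescribe an arbitrary word of length $k$ at each patch of a finite admissible set $J$. Lemma V.3 gives $2^{k|J|}$ solutions. Any two of them differ by at least $\rho/2$ in some $z_j$, at some time in $[0,2kT_+]$.

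All these orbits lie in one compact set, by the decay bound of Lemma V.3. On the infinite lattice this compactness holds in $\ell^2$. The closure of their union, over all $k$, is compact and invariant. In the original time its entropy is at least

$$
\frac{K^2\epsilon^2\log2}{2T_+}\,|J| . \tag{13}
$$

Taking $|J|=M$ proves part 2.

*Extensivity.* A finite lattice with $N\ge8$ admits $|J|=\lfloor(N-1)/7\rfloor\ge N/14$. The invariant set just constructed lies in $\mathcal A_N$. Hence (13) gives $h_{\rm top}(\mathcal A_N)\ge cN$.

On the cube $\{\|U\|_\infty\le R\}$ of Theorem III.1, the vector field has a Lipschitz constant $L_0$ in the maximum norm, independent of $N$. The time-one map on $\mathcal A_N$ thus has Lipschitz constant at most $e^{L_0}$. By [15, Theorem 3.2.9],

$$
h_{\rm top}(\mathcal A_N)\le L_0\dim_B\mathcal A_N\le L_0N .
$$

Part 1 follows.

*An open set of nonconvergent solutions.* The stable periodic orbit of Lemma V.2 has a compact neighbourhood $\mathcal R$, with smooth boundary, such that $g\ne0$ on $\mathcal R$ and $g$ points strictly inwards on $\partial\mathcal R$. Take one patch. By (9), for small $\epsilon$ the set

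$$
\{z\in\mathcal R,\ \|w\|_\infty\le C_1\epsilon\}
$$

is positively invariant. On it, $|F|\le\frac12\min_{\mathcal R}|g|$. If $z(\tau)$ converged to some $z_*$, then $g(z_*)\cdot z'$ would eventually be bounded below by a positive constant, which is impossible. By (11), the interior of this set contains a nonnegative, finitely supported state. This proves part 3. $\square$

## VI. Discussion and conclusions

For nonnegative solutions, the sufficient extinction conditions of [1] can be replaced by thresholds that stay bounded as $h\to0$ and are sharp in the senses of Theorem III.1. Above these thresholds, convergence to equilibrium fails in general. Stable waves occur at every spacing, and travelling waves exist in the continuous model. At large spacing, any number of patches can follow independent chaotic itineraries, although no uniform vegetated state exists.

These results concern open sets of parameters produced by the proofs, and they do not contradict the particular simulations of [1]. We have not computed the constant $H$. The horseshoes are of saddle type, and we do not claim that chaotic solutions attract an open set of data. It remains open whether the lattice has strange attractors, and whether chaos occurs for small $h$ or for equation (2).

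## Appendix A. The expansion in Lemma V.1

Dots denote derivatives in the time of (10). All remainders are uniform for bounded $x_\pm,y,w$. We use $p+q=\frac12$.

At a patch site write $u=1+\epsilon v$. Equation (10) becomes

$$
\epsilon^{-2}\dot u=u\,(m-v^2-\kappa S_2u)+(\delta-v)S_1u .
$$

*Edge sites.* By (11), at $j\pm1$ we have $v=-\frac12+\epsilon x_\pm$ and

$$
S_1u=1+\epsilon^2(y+w_{j\pm2}-p),\qquad S_2u=1-\tfrac\epsilon2+\epsilon^2(x_\mp+1+w_{j\pm3}).
$$

The terms of order one cancel, and

$$
\begin{aligned}
\dot x_\pm={}&\epsilon\big(m_1+\delta_1-\tfrac18\big)\\
&+\epsilon^2\big[m_2+\delta_2+C_e-x_\pm^2-qx_\pm-py-\kappa x_\mp-pw_{j\pm2}-\kappa w_{j\pm3}\big]+O(\epsilon^3),
\end{aligned}
$$

where $C_e=p^2-\frac54\kappa-\frac12m_1$.

*Central sites.* At $j$ we have $v=-1+\epsilon y$ and

$$
S_1u=2-\epsilon+\epsilon^2(x_++x_-),\qquad S_2u=2\epsilon+\epsilon^2(w_{j+2}+w_{j-2}-2p).
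$$

Hence

$$
\begin{aligned}
\dot y={}&\epsilon(m_1+2\delta_1+q-2\kappa)\\
&+\epsilon^2\big[m_2+2\delta_2+C_c-y^2-(1+2q)y+q(x_++x_-)-\kappa(w_{j+2}+w_{j-2})\big]+O(\epsilon^3),
\end{aligned}
$$

where $C_c=2\kappa(p+1)-m_1-\delta_1$.

Choose $m_1,\delta_1$ so that $m_1+\delta_1=\frac18$ and $m_1+2\delta_1=2\kappa-q$. This removes the terms of order $\epsilon$. Replacing $x_\pm$ by $x_\pm-q/2$, and $y$ by $y-\frac12-q$, removes the terms $-qx_\pm$ and $-(1+2q)y$. The combinations $m_2+\delta_2$ and $m_2+2\delta_2$ are independent. They can therefore be chosen to make the remaining constants equal to $\mu_e$ and $\mu_c$. This gives the first equation of (9).

*Bare sites.* At $j\pm2$ we have $S_1u=1-\epsilon/2+O(\epsilon^2)$, so

$$
\epsilon^2\dot w=\big[-\epsilon-\epsilon^2(w-p)+2\epsilon^2\big]+\big[\epsilon-\epsilon^2(p+2)\big]+O(\epsilon^3)=-\epsilon^2w+O(\epsilon^3).
$$

At $j\pm3$ we have $S_1u=\epsilon+O(\epsilon^2)$, because the blocks are disjoint. Thus

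$$
\epsilon^2\dot w=-\epsilon^2(1+w)+\epsilon^2+O(\epsilon^3).
$$

Outside the blocks $S_1u=O(\epsilon^2)$. In all three cases $\dot w=-w+O(\epsilon)$, which is the second equation of (9).
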